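\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ex}{\mathfrak{f}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}

\title{A De Giorgi--Savin theorem for entire minimal solutions to the Aviles--Giga equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove one-dimensional symmetry, without any periodicity, for bounded local minimizers in $\R^2$ of the Aviles--Giga energy
\[
\int \frac12|\nabla u|^2+\frac12(1-|u|^2)^2,\qquad \nabla\cdot u=0.
\]
If the vorticity of $u$ has a sign and $u$ has a finite number $N\geq2$ of phases at infinity, then $N=2$ and $u$ is a straight wall. In particular this class contains no triple junction. Neither hypothesis can be removed. We also show that De Giorgi's monotonicity condition alone does not imply symmetry, even for minimizers. It does so for minimizers whose blow-down is a wall of angle less than $180^\circ$. The Euler--Lagrange equation is a nonlinear Stokes system, for which no comparison principle or monotonicity formula is known. We use instead the transport of nonnegative quantities along the characteristics of the eikonal equation.
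\end{abstract}

\tableofcontents

\section{Introduction}

Let $W(u)=\frac12(1-|u|^2)^2$. We study bounded solutions $u:\R^2\to\R^2$ of the nonlinear Stokes system
\begin{equation}\label{stokes}
\begin{cases}
-\Delta u+\nabla W(u)=\nabla p&\text{in }\R^2,\\
\nabla\cdot u=0&\text{in }\R^2.
\end{cases}
\end{equation}
It is the Euler--Lagrange equation of the Aviles--Giga energy
\[
E(u,B)=\int_B\frac12|\nabla u|^2+W(u).
\]
We call $u$ a \emph{minimal solution} if it is bounded and $E(u,B)\leq E(u+v,B)$ for every ball $B$ and every divergence-free $v\in C_c^\infty(B,\R^2)$. Points of the plane are written $z=(x,y)$. A \emph{wall} is a solution obtained from
\[
u(x,y)=\bigl(-a,\ b\tanh(bx)\bigr),\qquad a^2+b^2=1,\quad b>0,
\]
by a rigid motion and possibly a change of sign. This solution connects the states $u^\pm=(-a,\pm b)$, and $a=0$ corresponds to the $180^\circ$ wall. Two questions are addressed here.

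\medskip
\noindent\textbf{Question 1 (symmetry of entire minimizers):} \emph{if a minimal solution looks like a wall at large scales, is it a wall?}

\medskip
\noindent\textbf{Question 2 (structure at infinity):} \emph{is the blow-down of an entire solution unique, and can three or more walls meet?}

\medskip
Both are answered for solutions whose vorticity $\curl u=\partial_xu_2-\partial_yu_1$ has a sign. For a one-dimensional map, this condition is exactly the monotonicity of the profile. Question 1 is also answered under De Giorgi's condition $\partial_xu_2\geq0$ when $a\neq0$.

\subsection{Motivation}

The energy $E$ was proposed by Aviles and Giga \cite{AG} as a model for smectic liquid crystals. Much is known about its singular limit, including compactness \cite{ADM,DKMO} and rectifiability of the jump set \cite{DO}. A recent preprint proves that the entropy productions concentrate on that set \cite{TWW}.

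At the scale of the transition layer, the available results concern cell problems. Jin and Kohn \cite{JK} proved that the wall has the least energy per unit length. Ignat and Monteil \cite{IM} proved that it is the only global minimizer on the cylinder $\R\times\R/\mathbb Z$, and treated other potentials; see also Ignat and Moser \cite{IMo}. However, zooming in on a minimizer in a domain produces a map on the whole plane. This map has no reason to be periodic, and it is minimal only under compactly supported perturbations. I am not aware of any earlier classification of such maps.

\subsection{Relation with the De Giorgi conjecture}

For the scalar Allen--Cahn equation, monotone solutions are one-dimensional in dimensions two and three \cite{GG,AC}. Savin \cite{Sa} proved, in every dimension, that a local minimizer with a flat blow-down is one-dimensional. For Allen--Cahn systems with three wells, triple junctions exist \cite{BGS} and can be minimizing \cite{SS}.

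Ignat and Monteil \cite[Section 1.2]{IM} observe that the Liouville theorems and monotonicity formulas behind the scalar theory have no known counterpart for \eqref{stokes}. This is why they assume periodicity and global minimality. A further difficulty is that the wells form a circle. A perturbation of a pure phase therefore travels along characteristics instead of decaying exponentially. The main point below is that a sign condition forbids such perturbations from fading out slowly.

\section{Main results}

Write $u=(-\f_y,\f_x)$, where $\f$ is the stream function. Then $\curl u=\Delta\f$ and $\partial_xu_2=\f_{xx}$. For a compact set $K\subset\S^1$, let $h_K(z)=\max_{m\in K}m\cdot z$ be its support function.

\subsection{Structure at infinity}

The first result does not need minimality.

\begin{theorem}\label{thm:cone}
Let $u$ be a bounded solution of \eqref{stokes} with $\curl u\geq0$ and $\int_{B_R}W(u)\leq CR$ for $R\geq1$. Then there is a nonempty compact set $K\subset\S^1$ such that $\f(Rz)/R\to h_K(z)$ locally uniformly as $R\to\infty$. If $K$ is a single point, then $u$ is constant.
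\end{theorem}

\subsection{One-dimensional symmetry of minimal solutions}

\paragraph{The case of signed vorticity.} This is the main result. It assumes no energy bound and no rate of convergence.

\begin{theorem}\label{thm:main}
Let $u$ be a minimal solution whose vorticity does not change sign. Assume that, as $R\to\infty$, $u(R\,\cdot)$ converges in $L^1_{loc}$ to a nonconstant map taking finitely many values, all in $\S^1$. Then $u$ is a wall.
\end{theorem}

\paragraph{The case of monotone solutions.} Under De Giorgi's condition, Savin's theorem takes the following form.

\begin{theorem}\label{thm:mono}
Let $u^\pm=(-a,\pm b)\in\S^1$ with $b>0$ and $a\neq0$. Let $u$ be a minimal solution with $\partial_xu_2\geq0$, such that $u(R\,\cdot)\to u^\pm$ in $L^1_{loc}(\{\pm x>0\})$ as $R\to\infty$. Then $u$ is a wall.
\end{theorem}

\paragraph{The case without sign condition.} The sign condition can be traded for closeness to a wall.

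\begin{theorem}\label{thm:bdd}
Let $a^2+b^2=1$ and $b>0$. A minimal solution such that $\f-b|x|-ay$ is bounded is a wall.
\end{theorem}

These theorems give a version of Gibbons' conjecture.

\begin{corollary}\label{cor}
Let $u^\pm=(-a,\pm b)\in\S^1$ with $b>0$. Let $u$ be a minimal solution such that $d(x):=\sup_y|u(x,y)-u^{\operatorname{sign}x}|\to0$ as $|x|\to\infty$. Then $u$ is a wall in each of the following cases: {\rm(i)} $\curl u\geq0$; {\rm(ii)} $\partial_xu_2\geq0$ and $a\ne0$; {\rm(iii)} $d\in L^1(\R)$.
\end{corollary}

\paragraph{Counterexamples.} Both hypotheses of Theorem \ref{thm:main} are needed, and the literal analogue of De Giorgi's conjecture is false.

\begin{proposition}\label{prop:ex}
The following maps are minimal solutions with $\partial_xu_2>0$ that are not one-dimensional.
\begin{enumerate}
\item The cross $u=(a\tanh(ay),\,b\tanh(bx))$, where $a,b>0$ and $a^2+b^2=1$. It has four phases at infinity.
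\item The Ginzburg--Landau vortex $u=\rho(|z|)z^\perp/|z|$. It has positive vorticity.
\end{enumerate}
\end{proposition}

Three problems remain open: Theorem \ref{thm:mono} for $a=0$, Question 1 with neither a sign condition nor a rate, and the removal of minimality from Theorems \ref{thm:main}--\ref{thm:bdd}.

\paragraph{Strategy for Theorem \ref{thm:main}.} When $\Delta\f\geq0$, the flow of $\nabla\f$ expands area, so most trajectories avoid the places where the energy concentrates. Such trajectories are almost straight, which gives a power rate of convergence to the blow-down. Inside a phase, the vorticity is nonnegative and almost affine along characteristics. It therefore either persists to infinity or is as small as the quadratic error terms. Iterating this alternative gives fast decay, after which the Jin--Kohn calibration can be localized. Junctions are excluded by a conservation law: the total flux carried by the walls is four times the area of the convex hull of the phases.

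\subsection{Structure of the paper}

Section \ref{sec:prelim} contains the calibration, the examples and an energy bound. Theorem \ref{thm:cone} is proved in Section \ref{sec:inf}. Theorems \ref{thm:bdd}, \ref{thm:main} and \ref{thm:mono} are proved in Sections \ref{sec:rig}, \ref{sec:vort} and \ref{sec:mono}, respectively.

\section{Some preliminaries}\label{sec:prelim}

\paragraph{About the stream function.} Set
\[
w=1-|\nabla\f|^2,\qquad e(\f)=\tfrac12|\nabla^2\f|^2+\tfrac12w^2.
\]
Then \eqref{stokes} reads
\begin{equation}\label{EL}
\nabla\cdot J=0,\qquad J:=\nabla\Delta\f+2w\nabla\f.
\end{equation}
The map $u$ is minimal if and only if $\f$ minimizes $\int e$ under $C^\infty_c$ perturbations; we then call $\f$ minimal.

By interior estimates for $\Delta^2$, all derivatives of $\f$ of order at least one are bounded in terms of $M:=\|\nabla\f\|_\infty$. Hence every sequence $\f(z_k+\cdot)-\f(z_k)$ has a subsequence converging in $C^\infty_{loc}$, and minimality passes to the limit. Constants $C$ may always depend on $M$. A \emph{sector around} $m\in\S^1$ is an open convex cone with vertex $0$ containing $m$.

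\paragraph{About the calibration.} Define the excess density
\[
\ex(\f)=\tfrac12(\f_{xx}-\f_{yy}-w)^2+2\f_{xy}^2\leq Ce(\f).
\]
The first part of the next lemma is due to Jin and Kohn \cite{JK}. The system $\ex=0$ is the one used on the cylinder in \cite{IM}.

\begin{lemma}\label{lem:cal}
A function $\f$ minimizes $\int e$ under $C_c^\infty$ perturbations if and only if it minimizes $\int\ex$. If $\nabla\f$ is bounded, then $\ex(\f)\equiv0$ if and only if
\[
\f_x\in\{\pm b',\ b'\tanh(b'(x-x_0))\},\qquad \f_y\in\{\pm a',\ -a'\tanh(a'(y-y_0))\}
\]
for some $x_0,y_0\in\R$ and some $a',b'\geq0$ with $a'^2+b'^2=1$.
\end{lemma}

\begin{proof}
The difference
\[
e-\ex=\det\nabla^2\f+\partial_x\bigl[\f_x(1-\f_y^2-\tfrac13\f_x^2)\bigr]-\partial_y\bigl[\f_y(1-\f_x^2-\tfrac13\f_y^2)\bigr]
\]
is a null Lagrangian. If $\ex=0$, then $\f_{xy}=0$ and the variables separate: $\f_{xx}+\f_x^2=c$ and $\f_y^2-\f_{yy}=1-c$ for a constant $c$. The bounded entire solutions of these Riccati equations are those listed.
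\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
The cross has $\f=\log\cosh(bx)-\log\cosh(ay)$, so $\ex(\f)=0$. The degree-one vortex minimizes $E$ even under perturbations that are not divergence-free. Its profile satisfies $\rho(0)=0$ and $\rho'>0$. For these facts see \cite{Mi,San} and \cite[Section 2]{CLWY}. The eigenvalues $\rho'$ and $\rho/|z|$ of $\nabla^2\f$ are therefore positive.
\end{proof}

\paragraph{About the energy growth.} Fix a smooth convex function $\Theta$ with $\Theta(t)=0$ for $t\leq-1$ and $\Theta(t)=t$ for $t\geq1$. For two functions $\f,\Psi$, let $\tilde\f=\f+\Theta(\Psi-\f)$ and $V=\nabla\Psi-\nabla\f$. Then
\begin{align*}
w(\tilde\f)&=(1-\Theta')w(\f)+\Theta'w(\Psi)+\Theta'(1-\Theta')|V|^2,\\
\nabla^2\tilde\f&=(1-\Theta')\nabla^2\f+\Theta'\nabla^2\Psi+\Theta''V\otimes V.
\end{align*}
Consequently,
\begin{equation}\label{max}
e(\tilde\f)\leq C\bigl(e(\f)+e(\Psi)+|\nabla\f-\nabla\Psi|^4\bigr).
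\end{equation}

\begin{lemma}\label{lem:cap}
Let $\f$ be minimal and $\Psi$ smooth. Suppose that $c_0>0$ and that, for all $c\in[c_0,2c_0]$,
\[
B_R\subset\{\Psi+c-\f>1\}\quad\text{and}\quad\{\Psi+c-\f\geq-1\}\subset B_L.
\]
Then, for $\mathfrak d=e$ and for $\mathfrak d=\ex$,
\[
\int_{B_R}\mathfrak d(\f)\leq\int_{B_L}\mathfrak d(\Psi)+\frac C{c_0}\int_{B_L}\bigl(e(\f)+e(\Psi)+|\nabla\f-\nabla\Psi|^4\bigr).
\]
\end{lemma}

\begin{proof}
Compare $\f$ with $\f+\Theta(\Psi+c-\f)$, use \eqref{max} on the set $\{|\Psi+c-\f|\leq1\}$, and average over $c$. Each point lies in that set for an interval of values of $c$ of length at most $2$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $\f$ be minimal, with $\f=h_K+o(|z|)$ for a set $K\subset\S^1$ having at least two points. Then $\int_{B_R}e(\f)\leq CR$ for $R\geq1$.
\end{lemma}

\begin{proof}
Let $z_0$ be the midpoint of two points of $K$. Since $|z_0|<1$, it lies in the interior of a convex polygon with vertices $\nu_j\in\S^1$. Put $\Psi=-\log\sum_j\exp(-\nu_j\cdot z)$. For some $\kappa>0$,
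\[
\Psi\leq z_0\cdot z-\kappa|z|\leq h_K-\kappa|z|.
\]
So Lemma \ref{lem:cap} applies with $c_0$ and $L$ comparable to $R$. The density $e(\Psi)$ decays exponentially with the distance to a finite union of rays. The last integrand in Lemma \ref{lem:cap} is bounded. Both terms are therefore $O(R)$.
\end{proof}

\section{Structure at infinity}\label{sec:inf}

\subsection{Approximate supporting planes}

A point $P$ is \emph{$\Lambda$-good} if $\int_{B_r(P)}w^2\leq\Lambda r$ for all $r\geq1$. In this subsection $\Delta\f\geq0$, the origin is good, $\beta=14/15$ and
\[
K:=\{\nu\in\S^1:\ \f(t\nu)/t\to1\text{ as }t\to+\infty\}.
\]
This set is closed because $\f$ is Lipschitz. Integral curves of $\nabla\f$ were used for nearly zero-energy states in \cite{JOP,Lo}. Here the sign of $\Delta\f$ lets us use them in the presence of walls.

\begin{lemma}\label{lem:supp}
Let $P$ be $\Lambda$-good. For every $z\in\R^2$ there is $m\in K$ such that
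\begin{equation}\label{supp}
\f(z')\geq\f(z)+m\cdot(z'-z)-C_0\bigl(1+|z-P|+|z'-P|\bigr)^\beta\quad\text{for all }z'\in\R^2,
\end{equation}
where $C_0=C_0(M,\Lambda)$. Moreover, $\f=h_K+o(|z|)$.
\end{lemma}

\begin{proof}
The set $K$ is unchanged by translations, so we may take $P=0$. For $r\geq1$, let $\lambda=r^{3/4}$.

\step{Step 1: $\f$ is almost $1$-Lipschitz.} For $z\in B_r$, the mean of $|w|$ on $B_\lambda(z)$ is at most $C\sqrt r/\lambda=Cr^{-1/4}$. Since $|\nabla\f|\leq1+|w|$, the mean of $\f$ on $B_\lambda(z)$ is a $(1+Cr^{-1/4})$-Lipschitz function of $z\in B_r$. It differs from $\f(z)$ by at most $M\lambda$. Hence
\begin{equation}\label{lip}
|\f(z')-\f(z)|\leq|z'-z|+Cr^{3/4}\qquad\text{for }z,z'\in B_r.
\end{equation}

\step{Step 2: a direction of almost maximal growth.} Let $X_t$ be the flow of $\nabla\f$. Its Jacobian is at least $1$ for $t\geq0$, because $\Delta\f\geq0$. Thus, for $z\in B_r$ and $0\leq t\leq r$,
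\[
\int_{B_\lambda(z)}w^2\circ X_t\leq\int_{B_{(M+2)r}}w^2\leq Cr.
\]
So there is $\zeta\in B_\lambda(z)$ with $\int_0^r|w(X_t\zeta)|\,dt\leq Cr^{3/4}$. Along this trajectory, $\f$ increases by $r+O(r^{3/4})$, and its length is $r+O(r^{3/4})$. By \eqref{lip}, also $|X_r\zeta-\zeta|=r+O(r^{3/4})$. Consequently there is $\nu\in\S^1$ such that
\begin{equation}\label{onestep}
\f(z+r\nu)\geq\f(z)+r-Cr^{3/4}.
\end{equation}

\step{Step 3: a ray of almost maximal growth.} Let $r=1+|z|$, $r_k=2^kr$ and $z_0=z$. Define $z_{k+1}=z_k+r_k\nu_k$, where $\nu_k$ is given by \eqref{onestep} at the point $z_k\in B_{r_k}$. Applying \eqref{lip} to $z_k$ and $z_{k+2}$ gives
\[
9-2|\nu_k-\nu_{k+1}|^2=|\nu_k+2\nu_{k+1}|^2\geq9-Cr_k^{-1/4}.
\]
Therefore $\nu_k$ converges to some $m$, with $|\nu_k-m|\leq Cr_k^{-1/8}$ and $|z_k-z-(r_k-r)m|\leq Cr_k^{7/8}$. Summing \eqref{onestep}, we obtain
\begin{equation}\label{ray}
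\f(z+tm)\geq\f(z)+t-C(r+t)^{7/8}
\end{equation}
for $t=r_k-r$, and then for all $t\geq0$ by \eqref{lip}. In particular $m\in K$.

\step{Step 4: conclusion.} Let $\varrho=1+|z|+|z'|$ and $t=\varrho^{16/15}$. We have
\[
|z+tm-z'|\leq t-m\cdot(z'-z)+\varrho^2/(2t).
\]
So \eqref{lip} and \eqref{ray} give \eqref{supp}, with error $C(t^{7/8}+\varrho^2/t)\leq C\varrho^\beta$.

Taking $z'=0$ in \eqref{supp} gives $\f\leq h_K+o(|z|)$. Conversely, let $\nu\in K$ and $L\geq1$. Applying \eqref{lip} to $z$ and $L|z|\nu$ gives $\f(z)\geq\nu\cdot z-|z|/(2L)-o(|z|)$. Since $L$ is arbitrary and $K$ is compact, $\f\geq h_K-o(|z|)$.
\end{proof}

Next we find points on each wall of the blow-down at which $\f$ is flat at all scales.

\begin{lemma}\label{lem:good}
Assume that $K$ is finite, and that exactly two of its points, $m^\pm=(\pm b,a)$ with $b>0$, maximize the second coordinate. Then there are points $P_k=(x_k,y_k)$ with $y_k\to+\infty$ and a constant $C$ such that $\f_k:=\f(P_k+\cdot)-\f(P_k)$ satisfies:
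\begin{enumerate}
\item $|\f_k(z)-m^\pm\cdot z|\leq C(1+|z|)^\beta$ in a fixed sector around $m^\pm$;
\item $\limsup_k\bigl|\f_k(z)-b|x|-ay\bigr|\leq C(1+|z|)^\beta$ for every $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ so that, on $[-\delta,\delta]\times[1,2]$, the maximum defining $h_K$ is attained only in $\{m^\pm\}$. The function
\[
y\mapsto\mathbf 1_{|y|<4k}\int_{-4k}^{4k}w^2\,dx
\]
has integral $O(k)$. By the Hardy--Littlewood inequality, its maximal function is $O(1)$ at some $y_k\in(k,2k)$. This controls the balls of radius $r\leq k$ centered on $I_k=[-\delta k,\delta k]\times\{y_k\}$. Those of radius $r\geq k$ lie in $B_{4r}$. So all points of $I_k$ are $\Lambda$-good, with $\Lambda$ independent of $k$.

Say that $m\in K$ \emph{supports} $P$ with constant $A$ if
\[
\f(P+z)\geq\f(P)+m\cdot z-A(1+|z|)^\beta\quad\text{for all }z.
\]
Suppose that $m$ supports points $Q_k$ with a fixed constant, and that $Q_k/k\to Q$ along a subsequence. Taking $z=-Q_k$ gives $m\cdot Q=h_K(Q)$.

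Use the constant $C_0$ of Lemma \ref{lem:supp}. For large $k$, it follows that every point of $I_k$ is supported by $m^+$ or $m^-$. The right end is supported by $m^+$, and the left end by $m^-$. Both conditions are closed and $I_k$ is connected, so some $P_k\in I_k$ is supported by both. This gives the lower bounds in 1 and 2.

Now apply \eqref{supp} at the point $P_k+z$, with $z'=P=P_k$. We get $\f_k(z)\leq m\cdot z+C_0(1+|z|)^\beta$ for some $m\in K$. This proves 1, since $h_K(z)=m^\pm\cdot z$ in a sector around $m^\pm$. The same $m$ supports $P_k+z$ with a constant depending only on $C_0$ and $z$. Hence $m\in\{m^\pm\}$ for large $k$, which proves 2.
\end{proof}

\subsection{Decay inside a phase. Proof of Theorem \ref{thm:cone}}\label{sec:decay}

Fix linearly independent unit vectors $m,n$, and use the coordinates $z=tm+sn$. Put
\[
g=\f-\f(0)-m\cdot z,\qquad G_R(z)=g(Rz)/R\quad(R\geq1).
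\]
For $\alpha>0$, we say that $(D_\alpha)$ holds if there is a sector $S$ around $m$ such that
\[
\|\nabla G_R\|_{L^2(Q)}\leq C_QR^{-\alpha}\quad\text{for every compact }Q\subset S\text{ and every }R\geq1.
\]

We write $T_R=O_w(\eps)$ in $S$ if $|\int T_R\xi|\leq C_Q\eps\|\xi\|_{C^N}$ for all test functions $\xi$ supported in a compact set $Q\subset S$. Here $N$ is an absolute integer. If $\nabla T_R=O_w(\eps)$, then $T_R=c_R+O_w(\eps)$, where $c_R$ is a fixed weighted mean of $T_R$. Indeed, a test function of mean zero is the divergence of a test field with comparable $C^N$ norm.

In this subsection, all constants and sectors depend only on $M$, $m$, $n$ and those appearing in the hypotheses.

\begin{lemma}\label{lem:weak}
Let $\f$ solve \eqref{EL} and satisfy $(D_\alpha)$. Assume $\mathcal L\f\geq0$, where either $\mathcal L=\partial_s^2$, or $\mathcal L=\Delta$ and $n\perp m$. Set $\eps=R^{-\alpha'}$ with $\alpha'=\min(2\alpha,\alpha+2)$. Then, in a smaller sector around $m$,
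\[
\mathcal LG_R=O(\eps)\ \text{ in }L^1_{loc}\qquad\text{and}\qquad\nabla G_R=O_w(\eps).
\]
\end{lemma}

\begin{proof}
Since $w=-2\partial_tg-|\nabla g|^2$, equation \eqref{EL} becomes
\[
4\partial_t^2G_R=R^{-2}\Delta^2G_R+2\nabla\cdot\bigl(w(R\,\cdot)\nabla G_R-|\nabla G_R|^2m\bigr).
\]
As $|w|\leq C|\nabla g|$, condition $(D_\alpha)$ gives
\begin{equation}\label{tt}
\partial_t^2G_R=O_w(\eps)\quad\text{in }S.
\end{equation}

\step{Step 1: the mass of $\mathcal LG_R$.} Take $\tau>0$ with $\{|s|<5\tau t\}\subset S$, and set
\[
\mu(R)=\int_1^2\!\!\int_{-\tau}^{\tau}\mathcal LG_R\,ds\,dt.
\]
Let $0\leq\xi\leq1$ be a test function supported in $(\frac12,3)\times(-2\tau,2\tau)$ and equal to $1$ on $(1,2)\times(-\tau,\tau)$. For $l\geq0$, define
\[
q(l)=\iint\mathcal LG_R(t,s)\,\xi(t-l,s)\,ds\,dt\geq0.
\]
Then $\mu(R)\leq q(0)\leq CR^{-\alpha}$.

Fix $L\geq6$ with $L^\alpha\geq24$. By \eqref{tt}, $|q''|\leq C\eps$ on $[0,3L]$. So for $l\in[L,\frac32L]$,
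\[
\mu(R)\leq q(0)\leq2q(l)-q(2l)+C\eps\leq2q(l)+C\eps.
\]
For these $l$, the function $\xi(t-l,s)$ is supported in $(L,2L)\times(-\tau L,\tau L)$. The integral of $\mathcal LG_R$ over this box is $L\mu(LR)$. Averaging over $l$ and using $\int\xi(t-l,s)\,dl\leq3$, we find
\[
\mu(R)\leq12\,\mu(LR)+CR^{-\alpha'}.
\]
We have $12L^{-\alpha'}\leq12L^{-\alpha}\leq\frac12$, and in particular $12^j\mu(L^jR)\to0$. Iteration therefore gives $\mu(R)\leq C\eps$. By scaling, the first claim follows in the sector $\{|s|<\tau t/2\}$.

\step{Step 2: the gradient.} In this sector, both $\partial_t^2G_R$ and $\partial_s^2G_R$ are now $O_w(\eps)$. So is the gradient of $\partial_t\partial_sG_R$. Hence there are $p(R)\in\R^2$ and $\lambda(R)\in\R$ such that
\[
(\partial_tG_R,\partial_sG_R)=p(R)+\lambda(R)(s,t)+O_w(\eps).
\]
The identity $\nabla G_{2R}(z)=\nabla G_R(2z)$ yields
\[
|p(R)-p(2R)|+|\lambda(R)-\tfrac12\lambda(2R)|\leq CR^{-\alpha'}.
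\]
By $(D_\alpha)$, $p(R)$ and $\lambda(R)$ tend to $0$ as $R\to\infty$. Summing over dyadic scales, both are $O(\eps)$.
\end{proof}

\begin{proposition}\label{prop:decay}
Let $\f$ solve \eqref{EL}, with $\Delta\f\geq0$. Assume $|g|\leq C(1+|z|)^\beta$ in a sector around $m$. Then, in a smaller sector,
\[
|\nabla g|+|\nabla^2g|+|\nabla^3g|\leq C(1+|z|)^{-3}.
\]
\end{proposition}

\begin{proof}
Caccioppoli's inequality for subharmonic functions gives $(D_{1-\beta})$. Assume $(D_\alpha)$, and apply Lemma \ref{lem:weak} with $\mathcal L=\Delta$. Locally, write $G_R=V+H$, where $V$ is the Newtonian potential of a restriction of $\Delta G_R$ and $H$ is harmonic. Then $\nabla V=O(\eps)$ in $L^{3/2}_{loc}$. Hence $\nabla H=O_w(\eps)$, and so $\nabla H=O(\eps)$ locally uniformly by the mean value property.

Thus $\nabla G_R=O(\eps)$ in $L^{3/2}_{loc}$. As $\nabla G_R$ is bounded, it is $O(\eps^{3/4})$ in $L^2_{loc}$. We may therefore replace $\alpha$ by $\frac34\min(2\alpha,\alpha+2)$. The iterates of this map increase to $6$, so $(D_5)$ holds after finitely many steps.

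In particular, $\|\nabla g\|_{L^2(B_1(z))}\leq C|z|^{-4}$ for large $z$ in a sector. Interpolation with the uniform bounds on all higher derivatives ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
The convergence is contained in Lemma \ref{lem:supp}. Suppose $K=\{m\}$. Using \eqref{supp} once with $z=0$ and once with $z'=0$ gives $|g|\leq C(1+|z|)^\beta$ in the whole plane.

The two preceding proofs then work with $S=\R^2$. The only change is to define $\mu(R)=\int_{(-1,1)^2}\Delta G_R$, take $\xi$ supported in $(-2,2)^2$, and average over $l\in[L/4,L/2]$. The factor $12$ becomes $32$, so we require $L^\alpha\geq64$. We obtain $\int_{B_R}|\nabla g|^2\leq CR^{-8}$ for all $R\geq1$. Hence $\nabla g=0$.
\end{proof}

\section{One-dimensional symmetry of minimal solutions}

\subsection{A rigidity criterion. Proof of Theorem \ref{thm:bdd}}\label{sec:rig}

Let $m^\pm=(\pm b,a)\in\S^1$ with $b>0$, and let $\f_0=\log\cosh(bx)+ay$. Theorem \ref{thm:bdd} is a special case of the next result.

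\begin{proposition}\label{prop:rig}
Let $\f$ be minimal, and let $S^\pm$ be sectors around $m^\pm$. Let $P_k=(x_k,y_k)$, $k\in\mathbb Z$, satisfy $y_k\to\pm\infty$ as $k\to\pm\infty$. Assume that the oscillation of $\f-m^\pm\cdot z$ on $P_k+S^\pm$ is bounded uniformly in $k$. Then $\f=\f_0(x-\xi,y)+c$ for some $\xi,c\in\R$.
\end{proposition}

\begin{proof}
By reflection we may assume $a\geq0$, and we may shrink the sectors so that $S^\pm\subset\{\pm x>0\}$. Any two translates of a sector intersect, so $|\f-m^\pm\cdot z|\leq C$ on all the sets $P_k+S^\pm$. Evaluating at $P_k$ shows that $x_k$ is bounded. Since $\f$ is Lipschitz, we may take $x_k=0$.

We describe the estimates in $\{x>0\}$; those in $\{x<0\}$ are symmetric. Set $g=\f-m^+\cdot z$ and
\[
\mathcal N(f)=|m^+\cdot\nabla f|^2+|\nabla f|^4+|\nabla^2f|^2.
\]
Then $e(m^+\cdot z+f)\leq C\mathcal N(f)$ and $\mathcal N(g)\leq C(e(\f)+|\nabla g|^4)$. If $g,g^*$ are bounded and $0\leq\eta\leq1$, the product rule gives
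\begin{equation}\label{glue}
\mathcal N\bigl((1-\eta)g+\eta g^*\bigr)\leq C\bigl(\mathcal N(g)+\mathcal N(g^*)+\mathcal N(\eta)\bigr).
\end{equation}
If $g$ is bounded on the support of a cutoff $\chi$, then integration by parts and Young's inequality give
\begin{equation}\label{GN}
\int\chi^4|\nabla g|^4\leq C\int\bigl(\chi^4|\nabla^2g|^2+|\nabla\chi|^4\bigr).
\end{equation}

\step{Step 1: energy in parabolic boxes.} Let
\[
\Pi_\lambda=\bigl\{T/\lambda<x<\lambda T,\ \ |y-y_k-\tfrac abx|<\lambda\sqrt T\bigr\}.
\]
There is $T_0$ such that $\Pi_{10}\subset P_k+S^+$ for all $T\geq T_0$ and all $k$. We claim that
\begin{equation}\label{box}
\int_{\Pi_5}\mathcal N(g)\leq CT^{-1/2}.
\end{equation}
Put $I(\lambda)=\int_{\Pi_\lambda}e(\f)$, and let $6\leq\lambda<\lambda+3\theta\leq9$. Take $\eta$ equal to $1$ on $\Pi_{\lambda+\theta}$ and supported in $\Pi_{\lambda+2\theta}$, with $\mathcal N(\eta)\leq C\theta^{-4}T^{-2}$. Compare $\f$ with $\f-\eta g$. Use \eqref{glue}, and then \eqref{GN} with $\chi$ supported in $\Pi_{\lambda+3\theta}\setminus\Pi_\lambda$. The result is
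\[
I(\lambda)\leq C\bigl(I(\lambda+3\theta)-I(\lambda)\bigr)+C\theta^{-4}T^{-1/2}.
\]
Thus $I(\lambda)\leq\frac C{C+1}I(\lambda+3\theta)+\theta^{-4}T^{-1/2}$. The standard iteration lemma \cite[Ch.~V, Lemma 3.1]{Gi} gives $I(6)\leq CT^{-1/2}$. Now \eqref{box} follows from \eqref{GN}.

\step{Step 2: a competitor.} Pick two of the heights, $y^-<y^+$, with $Y=y^+-y^-$ large. Put
\[
\langle x\rangle=\sqrt{1+x^2},\qquad\sigma^\pm=y-y^\pm-\tfrac ab\langle x\rangle,\qquad\zeta=\sigma^-/Y.
\]
Let $\vartheta$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\xi,c$ be fixed smooth functions, constant on $(-\infty,\frac14]$ and on $[\frac34,\infty)$. Define
\begin{gather*}
\eta=\vartheta\Bigl(\frac{\sigma^-}{\sqrt{\langle x\rangle}}\Bigr)\,\vartheta\Bigl(\frac{-\sigma^+}{\sqrt{\langle x\rangle}}\Bigr)\,\vartheta\Bigl(2-\frac{|x|}{Y^2}\Bigr),\\
\f^*=\f_0(x-\xi(\zeta),y)+c(\zeta),\qquad\tilde\f=(1-\eta)\f+\eta\f^*.
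\end{gather*}
We have $\ex(\f_0)=0$ and $|\nabla\zeta|\leq C/Y$. Also, for $\pm x>0$,
\[
|m^\pm\cdot\nabla\zeta|+|\nabla^2\zeta|\leq CY^{-1}\langle x\rangle^{-2}.
\]
It follows that $\ex(\f^*)\leq C(Y^{-2}\langle x\rangle^{-4}+Y^{-4})$. The support of $\eta$ has vertical sections of length at most $Y$ and lies in $\{|x|\leq2Y^2\}$. So the integral of $\ex(\f^*)$ over it is at most $C/Y$.

The set $\mathcal T=\{0<\eta<1\}$ is contained in the union of the two sets
\[
\{|\sigma^\pm|\leq\sqrt{\langle x\rangle},\ |x|\leq2Y^2\}.
\]
On $\mathcal T\cap\{x>T_0\}$, the function $g^*=\f^*-m^+\cdot z$ is bounded, and $\mathcal N(g^*)+\mathcal N(\eta)\leq Cx^{-2}$. Each piece $\mathcal T\cap\{T<x<2T\}$ is covered by two boxes $\Pi_5$. We apply \eqref{glue} and \eqref{box} and sum over dyadic $T$. By minimality and Lemma \ref{lem:cal}, for every $T_1\geq T_0$,
\begin{equation}\label{key}
\int_{\{\eta=1\}}\ex(\f)\leq\frac CY+\frac C{\sqrt{T_1}}+\int_{\mathcal T\cap\{|x|\leq T_1\}}\ex(\tilde\f).
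\end{equation}

\step{Step 3: the excess vanishes.} First take $\xi=c=0$ and $T_1=T_0$. The last integral in \eqref{key} is over a bounded neighborhood of the two points $(0,y^\pm)$, so it is bounded. The sets $\{\eta=1\}$ exhaust the plane as $y^\pm\to\pm\infty$. Hence $\ex(\f)\in L^1(\R^2)$.

Along subsequences $k\to\pm\infty$, the functions $\f(x,y+y_k)-ay_k$ therefore converge in $C^\infty_{loc}$ to solutions of $\ex=0$. These limits differ from $\f_0$ by a bounded function on $S^+\cup S^-$. By the list in Lemma \ref{lem:cal}, they have the form $\f_0(x-\xi^\pm,y)+c^\pm$.

Now choose $(\xi,c)$ equal to $(\xi^-,c^-)$ on $(-\infty,\frac14]$ and to $(\xi^+,c^+)$ on $[\frac34,\infty)$. For fixed $T_1$, the last integral in \eqref{key} tends to $0$ along the subsequences. Thus $\int_{\R^2}\ex(\f)\leq CT_1^{-1/2}$ for every $T_1$, and $\ex(\f)\equiv0$. Lemma \ref{lem:cal} concludes the proof.
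\end{proof}

\subsection{The case of signed vorticity. Proof of Theorem \ref{thm:main}}\label{sec:vort}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $u$ by $-u$ if necessary, assume $\Delta\f\geq0$. The limit of $\f(R\,\cdot)/R$ is $1$-homogeneous and subharmonic. In polar coordinates it is $rf(\theta)$ with $f''+f\geq0$, so it is convex. It therefore equals $h_K$, where $K\subset\S^1$ is finite and has $N\geq2$ points. By Lemma \ref{lem:growth}, the origin is good. Hence Section \ref{sec:inf} applies, with the same set $K$.

\step{Step 1: two phases.} If $N=2$, rotate so that $K=\{(\pm b,a)\}$. Apply Lemma \ref{lem:good} to $\f(x,y)$ and to $\f(x,-y)$. This gives points $P_k$ with $y_k\to\pm\infty$ at which Proposition \ref{prop:decay} applies, with uniform constants, for both $m^+$ and $m^-$. By Proposition \ref{prop:rig}, $u$ is a wall.

This step used only that $\f$ is minimal, subharmonic and equal to $h_K+o(|z|)$.

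\step{Step 2: three or more phases.} We derive a contradiction from a balancing formula, in the spirit of \cite{Gui} but for the current $J$. List the points of $K$ counterclockwise as $m_1,\dots,m_N$, with $m_{N+1}=m_1$. By \eqref{EL}, there is a function $q$ with $\nabla q=(-J_2,J_1)$.

Fix $j$, and rotate so that $m_j=(b,a)$ and $m_{j+1}=(-b,a)$ with $b>0$. These two points maximize the second coordinate on $K$. Let $P_k$ be given by Lemma \ref{lem:good}. By Proposition \ref{prop:decay},
\[
|J(P_k+z)|\leq C(1+|z|)^{-3}
\]
in fixed sectors around $m_j$ and $m_{j+1}$. So the limits $q_i=\lim_{t\to\infty}q(tm_i)$ exist, and
\begin{equation}\label{q}
|q(P_k+tm_i)-q_i|\leq Ct^{-2}\qquad\text{for }i=j,j+1,
\end{equation}
uniformly in $k$.

A subsequence of $\f(P_k+\cdot)-\f(P_k)$ converges in $C^\infty_{loc}$. The limit is minimal and subharmonic, and by Lemma \ref{lem:good} it equals $b|x|+ay+o(|z|)$. By Step 1, it has the form $\f_0(x-\xi,y)+c$. Its current is
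\[
J=\bigl(0,\ 2ab^2\cosh^{-2}(b(x-\xi))\bigr),
\]
whose second component has integral $4ab$ in $x$. Letting $k\to\infty$ and then $t\to\infty$ in \eqref{q}, we find
\[
q_{j+1}-q_j=4ab=2\det(m_j,m_{j+1}).
\]
Summing over $j$ gives $0=4\,|\operatorname{conv}K|$. This is impossible when $N\geq3$.
\end{proof}

\subsection{The case of monotone solutions. Proof of Theorem \ref{thm:mono}}\label{sec:mono}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
By reflection assume $a>0$, and set $\psi=b|x|+ay$. Then $\f=\psi+o(|z|)$. Since $\f$ is convex in $x$, we have $|\f_x|\leq b$. By Lemma \ref{lem:growth}, $\int_{B_R}e(\f)\leq CR$. We shall verify the hypothesis of Proposition \ref{prop:rig}.

\step{Step 1: the excess is sublinear.} For small $\sigma>0$, let
\[
\f_\pm=\log\cosh(b_\pm x)+(a\pm\sigma)y,\qquad b_\pm=\sqrt{1-(a\pm\sigma)^2},
\]
and $\Psi=\f_+-\Theta(\f_+-\f_-)$. Outside the band $\{|\f_+-\f_-|<1\}$, we have $\Psi=\min(\f_+,\f_-)$ and $\ex(\Psi)=0$. The band has vertical sections of length $1/\sigma$. On it, \eqref{max} gives $e(\Psi)\leq C(\sigma^4+\exp(-b|x|))$. Moreover, $|\nabla\Psi-\nabla\psi|\leq C(\sigma+\exp(-b|x|))$ everywhere.

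We have $\frac12(b_++b_-)\leq b-\frac12\sigma^2$ and $b_+-b_-=O(\sigma)$. Hence, for some $\kappa>0$,
\[
\psi-C\sigma|z|-C\leq\Psi\leq\psi-\kappa\sigma^2|z|+C.
\]
For large $R$, Lemma \ref{lem:cap} applies with $c_0=C_1\sigma R$ and $L=C_2R/\sigma$. It gives
\[
\int_{B_R}\ex(\f)\leq C\Bigl(\sigma^3L+\frac1\sigma\Bigr)+\frac C{\sigma R}\bigl(L+\sigma^4L^2+o(R^2)\bigr)\leq C\sigma R+o(R).
\]
Since $\sigma$ is arbitrary,
\begin{equation}\label{sub}
\int_{B_R}\ex(\f)=o(R).
\end{equation}

\step{Step 2: two local facts.} Let $Z=\{\f_y=0,\ \f_{yy}\geq0\}$. By Lemma \ref{lem:cal}, a solution of $\ex=0$ with $|\f_x|\leq b$ has $a'\geq a>0$, so it has no such point. By compactness, there is $\varrho$ such that $\int_{B_\varrho(z)}\ex(\f)\geq1/\varrho$ for all $z\in Z$. If $\pi$ denotes the projection on the $x$-axis, a covering argument gives
\begin{equation}\label{Z}
|\pi(Z\cap B_r(P))|\leq C\int_{B_{r+\varrho}(P)}\ex(\f).
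\end{equation}

Next, we claim that there is $\delta_0\in(0,b/2)$ such that
\begin{equation}\label{trans}
\f_x\geq b-\delta_0\text{ on }B_{1/\delta_0}(z)\quad\Longrightarrow\quad|\f_y|+|\f_{yy}|>|\f_{xy}|+\delta_0\text{ at }z.
\end{equation}
Otherwise, a limit of translates is a minimal solution with gradient $(b,\theta(y))$, where $\theta(0)=\theta'(0)=0$. Its second variation, with a long cutoff in $x$, gives
\[
\mathcal Q(f):=\int_\R f'^2+(6\theta^2-2a^2)f^2\geq0
\]
for test functions $f$ of mean zero. By density this holds on $H^1(\R)$.

The function $\theta'$ is bounded and solves $\theta'''=(6\theta^2-2a^2)\theta'$. With cutoffs $\chi_L=\chi(\cdot/L)$, we thus have $\mathcal Q(\chi_L\theta'\mathbf 1_{y>0})\to0$. By the Cauchy--Schwarz inequality for $\mathcal Q$, the function $\theta'\mathbf 1_{y>0}$ solves the same linear equation. Hence $\theta''(0)=0$ and $\theta\equiv0$. This contradicts $\mathcal Q\geq0$ because $a>0$, and \eqref{trans} is proved.

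\step{Step 3: transport away from the wall.} Fix $\delta=b/48$ and $\eps_0=\min(\delta\delta_0/20,\,a/10)$. Let $P$ be $\Lambda$-good, and translate so that $P=0$ and $\f(0)=0$. Let $r_0=r_0(P)\geq1/\delta_0$ be the smallest number such that
\begin{equation}\label{flat}
\sup_{B_r}|\f-\psi|\leq\eps_0r\qquad\text{for all }r\geq r_0.
\end{equation}
The function $v=b-\f_x$ is nonnegative and nonincreasing in $x$. We claim that
\begin{equation}\label{half}
v(x,y)\leq Cy^{-1/2}\qquad\text{for }x\geq4\delta y,\quad y\geq2r_0/\delta,
\end{equation}
with $C$ independent of $r_0$. The symmetric bound then holds on the left.

By convexity and \eqref{flat}, $v\leq20\eps_0/\delta\leq\delta_0$ where $x\geq\max(r_0,\delta|y|/4)$. Hence \eqref{trans} applies throughout
\[
\mathcal R=\{x\geq\max(2r_0,\delta|y|)\}.
\]
Suppose that $\f_y$ vanishes somewhere in $\mathcal R$. By \eqref{trans}, its zero set continues to the right forever, as a graph of slope less than $1$ in absolute value. For all large $x$, there is then a zero of $\f_y(x,\cdot)$ in $(-2x,2x)$, whereas $\f(x,3x)>\f(x,2x)$. So $Z$ meets $\{x\}\times(-2x,3x)$ for all large $x$. This contradicts \eqref{sub} and \eqref{Z}.

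Therefore $\f_y>0$ in $\mathcal R$. With $\Gamma(v)=\sqrt{1-(b-v)^2}$, we deduce that
\begin{equation}\label{branch}
|\f_y-\Gamma(v)|\leq|w|/a\quad\text{and}\quad\Gamma'(v)\geq b/2\qquad\text{in }\mathcal R.
\end{equation}
For $\gamma\in[\delta,2\delta]$, let $D(y)$ be the mean of $v(\cdot,y)$ on $(\gamma y,2\gamma y)$. Denote values at the two endpoints by the subscripts $1$ and $2$. Since $v_y=-\partial_x\f_y$ and $v_2\leq D\leq v_1$,
\begin{align*}
\gamma yD'&=(\f_y)_1-(\f_y)_2+2\gamma v_2-\gamma v_1-\gamma D\\
&\geq(\tfrac b2-2\gamma)(v_1-v_2)-\frac{|w_1|+|w_2|}a\ \geq\ -\frac{|w_1|+|w_2|}a.
\end{align*}
Also $D(y)\to0$ as $y\to\infty$, and $v(4\delta y,y)\leq D(y)$. Integrating from $y$ to $\infty$ and averaging over $\gamma$, we obtain
\[
v(4\delta y,y)\leq C\int_{|z|\geq y}\frac{|w|}{|z|^2}\leq Cy^{-1/2},
\]
because $P$ is good. This proves \eqref{half}.

\step{Step 4: points that are flat at all scales.} Apply the maximal function argument of Lemma \ref{lem:good} to both $w^2$ and $\ex$, using \eqref{sub}. This selects heights $y_k\to\pm\infty$ as $k\to\pm\infty$. Let $x_k=o(|y_k|)$ minimize $\f(\cdot,y_k)$. Then the points $P_k=(x_k,y_k)$ are $\Lambda$-good with $\Lambda$ fixed, and
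\begin{equation}\label{small}
\sup_{r\geq1}\frac1r\int_{B_r(P_k)}\ex(\f)\to0\qquad\text{as }|k|\to\infty.
\end{equation}

We claim that $r_k=r_0(P_k)$ is bounded. If not, then along a subsequence $r_k\to\infty$ and
\[
\Phi_k=\bigl(\f(P_k+r_k\,\cdot)-\f(P_k)\bigr)/r_k
\]
converges locally uniformly to a function $\Phi$. This function is convex in $x$, the origin minimizes $\Phi(\cdot,0)$, and $\sup_{B_1}|\Phi-\psi|=\eps_0$.

Fix $L\geq1$. By \eqref{flat}, $\Phi_k(x,2L)>\Phi_k(x,L)$ for $|x|<L$. So if $\partial_y\Phi_k(x,y)\leq0$ for some $|y|<L$, then the rescaled set $Z$ meets $\{x\}\times(-L,2L)$. By \eqref{Z} and \eqref{small}, this happens only for a set of $x$ of measure $o(1)$. Moreover, $\partial_x\Phi_k\to\Phi_x$ almost everywhere by convexity, and $1-|\nabla\Phi_k|^2\to0$ in $L^2_{loc}$. Hence
\[
\Phi_y=\sqrt{1-\Phi_x^2}\quad\text{and}\quad|\Phi_x|\leq b\qquad\text{almost everywhere.}
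\]

By \eqref{half}, $\Phi$ coincides with an affine function $\ell^\pm$ of gradient $m^\pm$ on the set $\{\pm x\geq4\delta y,\ y\geq2/\delta\}$. Every ray of direction $m^\pm$ ends in that set, and $\Phi$ is $1$-Lipschitz. Therefore $H=\Phi-\max(\ell^+,\ell^-)$ is nonnegative everywhere. Also
\[
H_y=\sqrt{1-\Phi_x^2}-a\geq\tfrac b2(b-|\Phi_x|)\geq0.
\]
For $y\geq2/\delta$, the function $H(\cdot,y)$ is supported in $[-4\delta y,4\delta y]$. By convexity, it is bounded by $\int(b-|\Phi_x|)\,dx$. So $I(y)=\int H(x,y)\,dx$ satisfies
\[
I\leq\frac{16\delta}b\,yI'=\frac13\,yI'.
\]
Thus $I/y^3$ is nondecreasing, while $I=O(y^2)$. It follows that $H=0$ for $y\geq2/\delta$. Since $H\geq0$ and $H_y\geq0$, we get $H\equiv0$. The normalization at the origin now gives $\Phi=\psi$, a contradiction.

\step{Step 5: decay inside the phases.} Center the coordinates at $P_k$, and use the notation of Section \ref{sec:decay} with $m=m^+$ and $n=(1,0)$. By Step 4, all constants are independent of $k$. Far from the vertex of a small sector around $m^+$, the following hold.
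\begin{itemize}
\item We have $0\leq v=-\partial_sg\leq C|z|^{-1/2}$ and $|\nabla g|\leq C(v+|w|)$, by \eqref{half} and \eqref{branch}. In particular, $(D_{1/2})$ holds.
\item We have $\f_y\geq c>0$. Indeed, the positivity of $\f_y$ and the bound on third derivatives give $|\f_{yy}|\leq C\sqrt{\f_y}$, and we apply \eqref{trans}.
\end{itemize}
Since $w=-(a+\f_y)g_y+O(v)$ and $\nabla\f\cdot\nabla g=\f_yg_y+O(v)$, we deduce
\[
-2w\nabla\f\cdot\nabla g\geq c|\nabla g|^2-Cv^2.
\]
Let $\eta$ be a cutoff supported in the sector, and let $c_R$ be a weighted mean of $G_R$. Testing the rescaled equation \eqref{EL} with $\eta^4(G_R-c_R)$ gives, for large $R$,
\begin{equation}\label{cacc}
\int\eta^4|\nabla G_R|^2\leq C\int_{\operatorname{supp}\eta}\Bigl(|\partial_sG_R|^2+|G_R-c_R|^2+R^{-2}|\nabla G_R|^2\Bigr).
\end{equation}

Assume $(D_\alpha)$ with $\frac12\leq\alpha\leq\frac94$. Lemma \ref{lem:weak} with $\mathcal L=\partial_s^2$ gives $\nabla G_R=O_w(R^{-\alpha'})$ in a smaller sector, where $\alpha'\geq\alpha+\frac12$. Take $\eta$ supported there. Because $\partial_sG_R$ has a sign, its local $L^1$ norm is $O(R^{-\alpha'})$. So the first term on the right of \eqref{cacc} is
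\[
O(R^{-\alpha'-1/2})=O(R^{-2\alpha-1/4}).
\]
For the second term, $G_R-c_R$ is $O(R^{-\alpha})$ in $H^1_{loc}$ and $O(R^{-\alpha'})$ in $H^{-N-2}_{loc}$. By interpolation, it is $O(R^{-\alpha-\kappa})$ in $L^2_{loc}$, for an absolute constant $\kappa\in(0,\frac18]$. Therefore $(D_{\alpha+\kappa})$ holds.

After finitely many steps we reach $(D_{9/4})$. Interpolating as in Proposition \ref{prop:decay}, we get $|\nabla g|\leq C(1+|z|)^{-9/8}$ in a fixed sector around $m^+$. So $g$ has uniformly bounded oscillation there. The same holds around $m^-$, and Proposition \ref{prop:rig} shows that $u$ is a wall.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Cases (i) and (ii) follow from Theorems \ref{thm:main} and \ref{thm:mono}. In case (iii), set $h=\f-b|x|-ay$. For every $X>0$,
\[
|h(x,y)-h(0,0)|\leq2\|d\|_{L^1}+|y|\,d(X).
\]
Letting $X\to\infty$ shows that $h$ is bounded, so Theorem \ref{thm:bdd} applies.
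\end{proof}

\end{document}
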